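\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Twist-spun knots on the conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the connected sum of a smooth conic in $\CP^2$ with any odd twist-spun knot is smoothly equivalent to the conic. It follows that twist rim surgery, which gives exotic copies of the plane curves of every degree $d\geq 3$, gives none in degree two.
\end{abstract}

\maketitle

\section{Introduction}

Which smooth plane curves $C_d\subset\CP^2$ can be knotted smoothly, but not topologically, by twist spinning? The operation we have in mind is H.~J.~Kim's \emph{twist rim surgery} \cite{k}, a variant of the rim surgery of \cite{fs}. One takes a neighborhood $S^1\times(B^3,\mathrm{arc})$ of a loop on $C_d$, ties a knot $k$ in the arc, and lets the knot make $n$ full turns about the arc as it travels around the loop. When $n$ is prime to the degree $d$, the new surface is topologically equivalent to $C_d$ \cite{kr}. When $d\geq3$ the loop can be taken nonseparating, and then the surface is smoothly knotted whenever $k$ has nontrivial Alexander polynomial \cite{k}. When $d\leq 2$ the curve is a sphere, the new surface is its connected sum with Zeeman's twist-spun knot $\tau^nk$ \cite{z}, and the Seiberg--Witten argument gives no information. For $d=1$ this sum is standard, by the work of Gordon and Melvin \cite{gor,me} (see \cite{hkm1} for an isotopy). As far as we know, the case $d=2$ has remained open. The closest result is due to Hughes, Kim and Miller \cite{hkm2}, who showed that four additional twists do not change the double branched cover of a twist-roll spun knot. This does not decide the question, since a local knot can make a surface exotic \cite{mi} while leaving its double branched cover standard \cite{hkm2}.

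Here we settle the case $d=2$. The proof also applies to two larger families of $2$-knots, which we recall. Let $E_k$ be the exterior of $k\subset S^3$. We identify it with the exterior of the corresponding knotted arc in $B^3$. A \emph{deformation} of $k$ is a diffeomorphism $f$ of $E_k$ which is the identity near the boundary. Spinning the arc with monodromy $f$ gives Litherland's \emph{deform-spun knot} $fk\subset S^4$ \cite{l}. The twist $\tau$ and the roll $\rho$ are the Dehn twists along a boundary parallel torus, in the directions of the meridian and the longitude. Secondly, for coprime $n,a\geq1$ there is a circle action on $S^4$ with orbit space $S^3$, such that the fixed sets of $\Z_n$ and $\Z_a$ are $2$-spheres lying over two arcs whose union is $k$ \cite{p}. (When $n$ or $a$ is $1$, we take the invariant sphere over the corresponding arc.) The sphere belonging to $a$ is Pao's \emph{branched twist spin} $\tau^{n,a}k$, and $\tau^{n,1}k=\tau^nk$. Everything below is smooth, and $\cong$ denotes orientation preserving diffeomorphism of pairs.

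\begin{thm}
Let $F$ be a closed connected oriented surface in a connected oriented $4$-manifold $X$. Suppose that $X-F$ contains an $\RP^2$ of normal Euler number $\pm1$, whose essential loop is freely homotopic in $X-F$ to a meridian of $F$. Then for every knot $k$:
\begin{enumerate}
\item[(a)] $(X,F\#\tau^{n+4}fk)\cong(X,F\#\tau^nfk)$ for every deformation $f$ and every $n\in\Z$.
\item[(b)] $(X,F\#\tau^{n,a}k)\cong(X,F)$ whenever $n$ is odd.
\end{enumerate}
The conic satisfies the hypothesis. If $k$ is nontrivial, then $(\CP^2,C_2\#\tau^{n,a}k)$ is diffeomorphic to $(\CP^2,C_2)$ when $n$ is odd, and is not homeomorphic to it when $n$ is even.
\end{thm}

We change the amount of twisting by moving a rim torus back to itself with a new parametrization. This idea was used in \cite{hkm2} for a torus in the branched cover, and it is related to Gompf's use of fishtail neighborhoods \cite{gom}. Our point is that the required motions already exist in the complement of the conic. We find them with its standard singular torus fibration (cf.\ \cite{s,a}).

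\begin{proof}
\emph{Step 1: The connected sums as surgeries on one torus.} Let
\[
N=\{(\psi,u,c)\in(\R/2\pi\Z)\times\C\times\R \;:\; |u|^2+c^2\leq 3/4\}=S^1\times B^3,
\]
and write $u=re^{i\alpha}$. The torus $T=\{r=1/2,\ c=0\}$ has coordinates $(\psi,\alpha)$. It has the neighborhood $T\times D$, where $D$ is the disk of radius $1/10$ about $(1/2,0)$ in the $(r,c)$-plane. Let $\mu,\gamma,\lambda\in H_1(T\times\partial D)$ be the classes of the $\psi$-circle, the $\alpha$-circle and $\partial D$, so that $H_1(T)=\Z\mu\oplus\Z\gamma$. Choose a chart $\C^2\subset X$ in which $F$ is $\C\times0$, and embed $N$ in $X-F$ by
\begin{equation}\label{std}
(\psi,u,c)\longmapsto\big(u,(1+c)e^{i\psi}\big).
\end{equation}
Then $N$ is a neighborhood of a meridian of $F$, and $T$ is the rim torus of the circle $\{|u|=1/2\}\subset F$.

Let $(s,m)$ be a basis of $H_1(T)$. Define $X_f(s,m)$ by replacing $T\times D$ with the mapping torus of $f:E_k\to E_k$. Its boundary $S^1\times\partial E_k$ is attached by the linear map which sends the $S^1$ factor to $s$, the meridian of $k$ to $m$, and the longitude of $k$ to $\lambda$. The surface $F$ is untouched. We have the following standard descriptions (cf.\ \cite{k} and \cite[Proposition 2.1]{hkm2}):
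\begin{align}
\big(X_f(\gamma+n\mu,\mu),F\big)&\cong(X,F\#\tau^nfk),\label{deform}\\
\big(X_{\rm id}(a\gamma+n\mu,m),F\big)&\cong(X,F\#\tau^{n,a}k)\quad\text{for a suitable }m.\label{branched}
\end{align}
Other orientation conventions would only mirror or reverse the knots and invert the deformations, which does not affect the theorem.

To see these, note that the surgery takes place in a chart, so it is enough to treat the unknotted sphere in $S^4$. This sphere is the spin, in the direction $\gamma$, of a diameter of a $3$-ball, and $T$ is the spin of a meridian of that diameter. Replacing a neighborhood of this meridian by $E_k$ ties $k$ in the diameter, and the rest of the exterior of the diameter becomes a collar of $\partial E_k$. This is \eqref{deform} for $n=0$. Changing $\gamma$ to $\gamma+n\mu$ inserts $n$ meridional Dehn twists in the collar. For \eqref{branched}, use the linear circle action on $S^4\subset\C^2\times\R$ with weights $(a,n)$. Its orbits on $T$ have class $s=a\gamma+n\mu$, so it extends over $S^1\times E_k$. In the orbit space $S^3$ the two coordinate spheres form an unknot, and $T$ projects to a meridian of it. The surgery ties $k$ in this unknot, which gives Pao's action.

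\smallskip
\emph{Step 2: The trivial surgeries.} We claim that, for any $a\in\Z$ and any $m$ completing the basis,
\begin{equation}\label{triv}
\big(X_{\rm id}(a\gamma\pm\mu,m),F\big)\cong(X,F).
\end{equation}
This is a form of Zeeman's theorem that $1$-twist spins are unknotted. We show that the surgered $N$ is diffeomorphic to $N$ relative to its boundary. After the change of coordinates $u\mapsto e^{\mp ia\psi}u$ we may assume that $s=\pm\mu$, and then $m=\pm\gamma+ls$ for some $l$. Let $\chi:E_k\to S^1$ be a map which is linear on $\partial E_k$, of degree one on the meridian and zero on the longitude. The diffeomorphisms $(t,p)\mapsto(t\pm\chi(p),p)$ of $S^1\times E_k$ change $l$ by $\pm1$, so we may assume $l=0$. Now the surgered $N$ is $S^1\times B'$, where $B'$ is obtained from $B^3$ by replacing a neighborhood of an unknot with $E_k$, the meridian of $k$ going to the longitude of the unknot. The exterior of this unknot is a punctured solid torus, and its meridian disk is attached along the meridian of $k$. Hence $B'$ is a punctured $S^3$. So it is diffeomorphic to $B^3$ relative to the boundary, and \eqref{triv} follows.

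\smallskip
\emph{Step 3: Moving $T$ in the complement of the conic.} Take $C_2=\{y^2=xz\}$, so that
\[
U:=\CP^2-C_2=\{(x,y,z)\in\C^3 : y^2-xz=1\}/\pm1 .
\]
On the open set $\{x\neq0\}\subset U$ define
\[
\psi=\arg(x^2),\qquad u=y\bar x/|x|,\qquad c=|x|^2-|z|^2 .
\]
Thus $r=|y|$, $\alpha=\arg(y/x)$, and $xz=y^2-1=u^2e^{i\psi}-1$. Given $(\psi,u,c)$, the equation
\[
|x|^2-\frac{|u^2e^{i\psi}-1|^2}{|x|^2}=c
\]
has a unique positive solution $|x|$, which depends smoothly on the data, except when $u^2e^{i\psi}=1$ and $c\leq0$. This solution determines $\pm(x,y,z)$. So $(\psi,u,c)$ are coordinates on $\{x\neq0\}$, and their range includes every point for which $(r,c)$ is off the ray
\[
\Gamma=\{r=1,\ c\leq0\}.
\]
In particular they identify $N$ with a subset of $U$. Let $\iota:T\times D\to U$ be the inclusion. The self-diffeomorphisms $g$ of $T\times D$ for which the embedding $\iota\circ g$ is isotopic to $\iota$ in $U$ form a group $\mathcal G$. Let $\delta(r,c)=(r,-c)$. We claim that $\mathcal G$ contains $L_i\times\delta$ for
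\[
L_0(\psi,\alpha)=(\psi,-\alpha),\qquad L_1(\psi,\alpha)=(-\psi,\alpha+\psi),\qquad L_2(\psi,\alpha)=(\psi+4\alpha,-\alpha).
\]

For $L_0$, rotate the $B^3$ factor of $N$ through $180^\circ$ about the real $u$-axis.

For the other two we use the involution $\sigma(x,y,z)=(z,y,x)$ of $U$. It is isotopic to the identity of $U$, because $-\sigma$ lies in the connected group $SO(3,\C)$ of the form $y^2-xz$. Suppose that $r\neq0,1$, and put
\[
\eta=\psi+2\alpha=\arg(y^2),\qquad \beta=\arg(xz)=\arg(r^2e^{i\eta}-1).
\]
Since $z^2=(xz)^2/x^2$ and $y/z=(y/x)\,x^2/(xz)$, we get
\begin{equation}\label{sigma}
\sigma(\psi,\alpha,r,c)=(2\beta-\psi,\ \alpha+\psi-\beta,\ r,\ -c).
\end{equation}
The right side of \eqref{sigma} preserves $\eta$ and $r$. It follows that it defines an involution when $\beta$ is replaced by \emph{any} circle valued function of $(\eta,r)$. Hence a homotopy of $\beta$ through such functions gives an isotopy of \eqref{sigma}.

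Where $r<1$, the function $\beta$ has degree zero in $\eta$, so it is homotopic to $0$. Substituting $\beta=0$ in \eqref{sigma} shows that $\sigma\circ\iota$ is isotopic to $\iota\circ(L_1\times\delta)$. So $L_1\times\delta\in\mathcal G$.

Next translate the disk $D$ in the half plane $\{r>0\}$, passing above the ray $\Gamma$, until its center is at $(2,0)$. Keeping $(\psi,\alpha)$ fixed, we get an isotopy from $\iota$ to an embedding $\iota'$ with image in $\{r>1\}$. There $\beta$ has degree one in $\eta$, so it is homotopic to $\psi+2\alpha$. Substituting this in \eqref{sigma} gives $L_2$. Therefore we have isotopies
\[
\iota\ \simeq\ \iota'\ \simeq\ \sigma\circ\iota'\ \simeq\ \iota'\circ(L_2\times\delta)\ \simeq\ \iota\circ(L_2\times\delta),
\]
which proves the claim.

Let $G\subset SL(2,\Z)$ be the group generated by $A=L_0L_1$ and $B=L_0L_2$. On $H_1(T)$,
\[
A\mu=-\mu-\gamma,\qquad A\gamma=-\gamma,\qquad B\mu=\mu,\qquad B\gamma=\gamma+4\mu .
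\]
Since $\delta^2={\rm id}$, we have $M\times{\rm id}\in\mathcal G$ for every $M\in G$. By isotopy extension, $M\times{\rm id}$ extends to a compactly supported diffeomorphism of $U$.

\smallskip
\emph{Step 4: Proof of {\rm(a)} and {\rm(b)}.} In suitable coordinates the conic is $z_0^2+z_1^2+z_2^2=0$, and its complement is an open tubular neighborhood of the real locus $\RP^2$. The normal bundle of $\RP^2$ is isomorphic to its tangent bundle, so its Euler number is $\pm1$. Also $\pi_1(U)=\Z_2$ is generated by a meridian of the conic. Thus the conic satisfies the hypothesis of the theorem.

Plane bundles over $\RP^2$ with orientable total space are classified by the absolute value of the Euler number. So in general the hypothesis provides an embedding $e:U\to X-F$, which may reverse orientation. The core of $N\subset U$ is essential in $U$, since it lifts to a path from $(x,0,z)$ to $(-x,0,-z)$. Hence its image, with either orientation, is homotopic to a meridian of $F$. Homotopic circles in a $4$-manifold are isotopic. By uniqueness of tubular neighborhoods we can then isotope $e$ until $e|_N$ is the embedding \eqref{std} composed with one of the four maps
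\[
\kappa(\psi,u,c)=(\psi,e^{i\varepsilon\psi}u,\pm c),\qquad\varepsilon\in\{0,1\},
\]
because these represent all the homotopy classes of maps $S^1\to O(3)$. On $T\times D$ the map $\kappa$ is the product of $(-A)^\varepsilon$ with either ${\rm id}$ or $\delta$. So conjugation by $\kappa$ preserves the group $\{M\times{\rm id}:M\in G\}$. We conclude that for each $M\in G$ there is a diffeomorphism of $X$ which is the identity near $F$, and which equals $M\times{\rm id}$ on the copy of $T\times D$ used in Step 1. It carries one gluing map to another, and so
\begin{equation}\label{move}
\big(X_f(s,m),F\big)\cong\big(X_f(Ms,Mm),F\big)\qquad\text{for all }M\in G.
\end{equation}

The map $B$ takes the basis $(\gamma+n\mu,\mu)$ to $(\gamma+(n+4)\mu,\mu)$. Together with \eqref{deform} and \eqref{move}, this proves (a).

For (b), write $s=a\gamma+n\mu$ as $(a,n)$. Then $A^{\pm1}(a,n)=-(a\pm n,n)$ and $B^{\pm1}(a,n)=(a,n\pm4a)$. Suppose that $n$ is odd and $|n|\geq3$. A power of $A$ makes $|a|<|n|/2$ without changing $|n|$, and $a\neq0$ since $s$ is primitive. A power of $B$ then replaces $n$ by an odd number of absolute value at most $2|a|<|n|$. Repeating this, we reach $|n|=1$. Now (b) follows from \eqref{branched}, \eqref{move} and \eqref{triv}.

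\smallskip
\emph{Step 5: The conic with $n$ even.} The group $\pi_1(N-T\times D)$ is free abelian on $\mu$ and $\lambda$, and $\gamma$ is trivial in it. The group $\pi_1(U-N)=\Z_2$ is generated by $\mu$. Hence $\pi_1(U-T\times D)$ is the quotient of $\pi_1(T\times\partial D)$ by $\gamma$ and $2\mu$. By \eqref{branched} and van Kampen's theorem,
\[
\pi_1\big(\CP^2-C_2\#\tau^{n,a}k\big)=\big(\Z s\times\pi_1E_k\big)/\langle\!\langle\gamma,2\mu\rangle\!\rangle .
\]
When $\gamma$ is written in the basis $(s,m)$, the coefficient of $m$ is $\pm n$. So for $n$ even, killing $s$ gives a surjection from this group onto $\pi_1E_k/\langle\!\langle m^2\rangle\!\rangle$. The latter group contains the fundamental group of the double branched cover of $k$ with index two. By the solution of the Smith conjecture \cite{mb}, this cover is simply connected only when $k$ is the unknot. So for nontrivial $k$ the complement of $C_2\#\tau^{n,a}k$ has a fundamental group with more than two elements, while $\pi_1(U)=\Z_2$.
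\end{proof}

\begin{rem}
The double cover of $\CP^2$ branched along the conic is $S^2\times S^2$, with the involution that exchanges the factors. So by (b), this involution is unchanged, up to smooth conjugacy, by equivariant connected sum with the covering involution of any odd twist-spun knot. Part (a) also unknots some sums with rolled knots. For the pretzel knot $J=P(-2,3,7)$, Teragaito observed that $\tau^{18}\rho J$ and $\tau^{19}\rho J$ are unknotted (see \cite{hkm2}). Hence $C_2\#\tau^n\rho J$ is standard for all $n\equiv2,3\pmod4$.
\end{rem}

\begin{rem}
The theorem gives diffeomorphisms of pairs, and we do not claim that the surfaces are isotopic. We also do not settle the analogous question for the sum of an unknotted $\RP^2\subset S^4$ with an odd twist-spun knot \cite[Problem 4.58]{ki}. The complement of that projective plane is the plane bundle over $\RP^2$ of Euler number $\pm2$, to which Step 3 does not apply.
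\end{rem}

\end{document}
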